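\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wt}{\widetilde}
\newcommand{\hb}{\bar h}
\newcommand{\qp}{q^{(p)}}
\newcommand{\sgp}{\sigma^{(p)}}
\newcommand{\df}{\operatorname{def}}

\title[Monopoles and slice-torus invariants]{Monopoles on cyclic branched covers and infinitely many slice-torus invariants}
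\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$, we construct a slice-torus invariant $\qp$ from the $S^1\times\Z_p$-equivariant Seiberg--Witten theory of $p$-fold branched covers. For $p=2$ it is the invariant $q_M$ of Iida and Taniguchi. Each $\qp$ satisfies an adjunction inequality for surfaces in negative definite $4$-manifolds whose homology class is divisible by $p$. We prove that the Ozsv\'ath--Szab\'o invariant $\tau$ and all the invariants $\qp$ are linearly independent, even on topologically slice knots. As applications, slice-torus invariants span an infinite-dimensional vector space, and the concordance group modulo squeezed knots has infinite rank.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Slice-torus invariants and branched covers}
Let $\mathcal C$ be the smooth concordance group of knots in $S^3$. A \emph{slice-torus invariant} \cite{Li04,Le14} is a homomorphism $f:\mathcal C\to\R$ such that
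\[
f(K)\le g_4(K)\quad\text{and}\quad f(T(a,b))=\tfrac12(a-1)(b-1)
\]
for all knots $K$ and all positive torus knots $T(a,b)$. The first examples were the invariant $\tau$ of Ozsv\'ath and Szab\'o and half of Rasmussen's invariant.

Baraglia and Hekmati \cite{BH} developed an equivariant Seiberg--Witten Floer theory which applies to the $p$-fold branched cover $\Sigma_p(K)$ for any prime $p$. It gives subadditive slice genus bounds $\theta^{(p)}$ \cite{Ba22}, which are sharp for $T(a,b)$ when $p\nmid ab$ \cite{BH2}. For $p=2$, Iida and Taniguchi extracted from this theory a slice-torus invariant $q_M$ \cite[Theorem 1.10]{IT24}. Their construction rests on the fact that the $\Z_2$-equivariant Floer cohomology of $\Sigma_2(K)$ has rank one \cite[Theorem 1.16]{IT24}. They also wrote down an analogous quantity $q_M^{(p)}$ for odd $p$ \cite[Section 4.1]{IT24}, without proving any of the slice-torus properties for it.

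In this paper we extend their theorem to all primes, and we show that every prime contributes a new invariant. We begin with a consequence that does not mention gauge theory.

\subsection{Applications to knot concordance}
Feller, Lewark and Lobb \cite{FLL} call a knot \emph{squeezed} if it is a slice of a genus-minimizing cobordism between a positive and a negative torus knot. The classes of squeezed knots form a subgroup $\mathcal C_{\rm sq}\subset\mathcal C$ which contains all quasipositive and all alternating knots. All slice-torus invariants agree on $\mathcal C_{\rm sq}$.

\begin{thm}\label{application}
The slice-torus invariants span an infinite-dimensional subspace of $\operatorname{Hom}(\mathcal C,\R)$, and $\mathcal C/\mathcal C_{\rm sq}$ has infinite rank.
\end{thm}

Hedden and Ording \cite{HO} first distinguished two slice-torus invariants. Further independence results were proved by Lewark \cite{Le14} for $\mathfrak{sl}_N$-invariants, by Lewark and Zibrowius \cite{LZ} for Rasmussen invariants over different fields, and by Iida, Sano, Sato and Taniguchi \cite{ISST} for $q_M$. As far as we know, only finite linearly independent sets of slice-torus invariants had been found.

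\subsection{New concordance invariants and adjunction inequalities}
Let $\sgp(K)$ be the sum of the Levine--Tristram signatures of $K$ at the nontrivial $p$-th roots of unity, with $\sigma^{(2)}(T(2,3))=-2$. Let $\s_0$ be the unique $\Z_p$-invariant spin$^c$ structure on $\Sigma_p(K)$, and let $m_p(K)$ be the lowest grading of $\widehat{HF}(\Sigma_p(K),\s_0;\F_p)$. We write $-K$ for the concordance inverse of $K$.

\begin{thm}\label{main}
For every prime $p$ there is a slice-torus invariant $\qp:\mathcal C\to\R$ with the following properties.
\begin{itemize}
\item[(i)] $q^{(2)}=q_M$.
\item[(ii)] Let $W$ be a compact negative definite $4$-manifold with $\partial W=S^3$ and $H_1(W;\Z)=0$. Let $S\subset W$ be a connected oriented surface bounded by $K$, whose class has coordinates $x_i$ in a diagonal basis. If $p$ divides every $x_i$, then
\[
\qp(K)\le g(S)+\frac12\sum_i|x_i|(|x_i|-1).
\]
\item[(iii)] $(p-1)\qp(K)\ge m_p(-K)-\frac34\sgp(K)$.
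\item[(iv)] If $\widehat{HF}(\Sigma_p(K),\s_0;\F_p)$ is one-dimensional, then
\[
\qp(K)=-\frac{\sgp(K)}{2(p-1)}.
\]
\end{itemize}
\end{thm}

\begin{thm}\label{independence}
The invariants $\tau,q^{(2)},q^{(3)},q^{(5)},\dots$ are linearly independent over $\R$. They remain so after restriction to topologically slice knots.
\end{thm}

The invariants are separated by the cables of a single genus one knot.

\begin{thm}\label{cables}
Let $D$ be the positively clasped, $(-2)$-twisted Whitehead double of the left-handed trefoil. For $n\ge1$, let $D_n$ be its $(n,n+1)$-cable. Then $\tau(D_n)=\binom n2$, and
\[
\qp(D_n)=\binom n2\ \text{ if }p\mid n,\qquad
\qp(D_n)\ge\binom n2+\frac12\ \text{ if $p$ is odd and }p\nmid n.
\]
\end{thm}

\subsection{Ingredients of the proofs}
Two difficulties arise for odd $p$. We have no rank one theorem, and the generator of $H^1(B\Z_p;\F_p)$ squares to zero, so the usual proof of additivity breaks down.

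For the first, we use the $S^1$-action to select a one-dimensional subquotient of the cohomology of the $\Z_p$-fixed part of the Floer spectrum. This imitates the definition of $\tau$ for knots in homology spheres by Hom, Levine and Lidman \cite{HLL}. For the second, we use the Bockstein to show that additivity fails by at most one, and then homogenize. The resulting degree is a stable relative of the cohomological index of a $\Z_p$-space \cite{Vo}.

The proofs use neither contact invariants nor a gluing theorem. The analytic inputs are the existence of equivariant relative Bauer--Furuta maps and the comparison with Heegaard Floer homology.

\begin{rem}
We do not prove that the quantity $q_M^{(p)}$ of \cite{IT24} is itself additive for odd $p$, and we do not know whether $\qp$ takes rational values. See Section \ref{sec:conj}.
\end{rem}

\section{Heights of equivariant spectra}\label{sec:height}

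In this section we construct the numerical invariant which will be applied to Floer spectra. Fix a prime $p$, and put $\F=\F_p$ and $G=S^1\times\Z_p$. Cohomology has coefficients in $\F$ unless otherwise indicated.

The ring $H^*(B\Z_p)$ is free over $\F[V]$ with basis $1,R$, where $\deg R=1$ and $\deg V=2$. If $p=2$ then $R^2=V$. If $p$ is odd then $R^2=0$ and $\beta R=V$, where $\beta$ is the Bockstein. The ring $\Lambda=V^{-1}H^*(B\Z_p)$ is one-dimensional in each degree. We have $H^*(BG)=H^*(B\Z_p)[U]$. Let $\C_k$ be the representation on which $S^1$ acts by scalars and $1\in\Z_p$ acts by $e^{2\pi ik/p}$. Its Euler class is $L_k=U+kV$.

\subsection{Admissible spectra}
A finite $G$-spectrum is a formal desuspension $X=\Sigma^{-E}X_0$ of a finite pointed $G$-CW complex by a representation. Its geometric $\Z_p$-fixed part is the $S^1$-spectrum $\Phi X=\Sigma^{-E^{\Z_p}}X_0^{\Z_p}$. The functor $\Phi$ commutes with smash products and with Spanier--Whitehead duals $X\mapsto X^\vee$.

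We call $X$ \emph{admissible} if $M(X)=\wt H^*_{S^1}(\Phi X)$ has rank one over $\F[U]$. Let $\delta(X)$ be the degree of the generator of $M(X)/\text{torsion}$. Define
\[
\cT(X)\subset\cZ(X)\subset\wt H^*(\Phi X)
\]
to be the images of the torsion submodule and of all of $M(X)$. The Gysin sequence gives $\cZ(X)=M(X)/UM(X)$. Hence $\cZ(X)/\cT(X)$ is one-dimensional and lies in degree $\delta(X)$. All Steenrod operations preserve $\cZ(X)$. Since $\beta U=0$, the Bockstein also preserves $\cT(X)$.

\begin{lem}\label{ZT}
If $X$ and $X'$ are admissible, so are $X^\vee$ and $X\wedge X'$. Moreover:
\begin{itemize}
\item[(i)] $\cZ(X^\vee)=\cT(X)^\perp$ and $\cT(X^\vee)=\cZ(X)^\perp$;
\item[(ii)] the cross product induces an isomorphism
\[
(\cZ/\cT)(X)\otimes(\cZ/\cT)(X')\cong(\cZ/\cT)(X\wedge X').
\]
\end{itemize}
\end{lem}

\begin{proof}
The coefficient ring of $U^{-1}\wt H^*_{S^1}$ is a graded field. So this theory takes smash products to tensor products and duals to duals, which proves the first assertion.

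If $M(X)$ has $t$ cyclic torsion summands, then $\cT(X)$, $\cZ(X)$ and $\wt H^*(\Phi X)$ have dimensions $t$, $t+1$ and $2t+1$. Thus $X^\vee$ has the same $t$. The perfect pairing between $\wt H^*(\Phi X)$ and $\wt H^*(\Phi X^\vee)$ lifts to a pairing $M(X)\otimes M(X^\vee)\to\F[U]$, which vanishes on torsion. Counting dimensions gives (i).

The map in (ii) is well defined because the cross product lifts to Borel cohomology. Take $z\in\cZ(X)\setminus\cT(X)$ and $z'\in\cZ(X')\setminus\cT(X')$. By (i), they pair nontrivially with some $y\in\cZ(X^\vee)$ and $y'\in\cZ(X'^\vee)$. Then $z\times z'$ pairs nontrivially with $y\times y'$, so it is not in $\cT(X\wedge X')$.
\end{proof}

\subsection{The height and its homogenization}
The localization theorem gives a natural multiplicative map
\[
\rho:\wt H^*_{\Z_p}(X)\to V^{-1}\wt H^*_{\Z_p}(X)\cong\wt H^*(\Phi X)\otimes\Lambda,
\]
which is surjective in large degrees.

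\begin{defn}
Let $X$ be admissible. A homogeneous class $x\in\wt H^*_{\Z_p}(X)$ is \emph{essential} if $\rho(x)$ lies in $\cZ(X)\otimes\Lambda$ but not in $\cT(X)\otimes\Lambda$. The \emph{height} $h(X)$ is the least degree of an essential class.
\end{defn}

\begin{prop}\label{quasi}
We have $h(X^\vee)=-h(X)$ and
\[
|h(X\wedge X')-h(X)-h(X')|\le1.
\]
If $p=2$, then $h$ is additive.
\end{prop}

\begin{proof}
We first show that essential classes exist in every degree $i\ge h(X)$. Let $x$ be essential, and write $\rho(x)\equiv z\otimes\lambda$ modulo $\cT(X)\otimes\Lambda$, with $\deg z=\delta(X)$. If $p=2$ or $\deg\lambda$ is even, then $Rx$ is essential. Otherwise $\beta x$ is essential, because $\beta z\in\cT(X)$ and $\beta(RV^j)=V^{j+1}$.

Let $A^i(X)$ be the image of $\rho$ in degree $i$. Let $C$ be the cellular cochain complex of $X$, so that the target of $\rho$ is the Tate cohomology $\widehat H^*(\Z_p;C)$. Consider the exact sequence
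\[
H^i(\Z_p;C)\to\widehat H^i(\Z_p;C)\to H_{-1-i}(\Z_p;C).
\]
By Tate duality \cite[Chapter VI]{Br}, the second map is the transpose of $\rho$ for $X^\vee$ in degree $-1-i$. Therefore $A^i(X)^\perp=A^{-1-i}(X^\vee)$ under the product pairing with values in $\Lambda^{-1}$.

Write $\cZ^i$ and $\cT^i$ for the degree $i$ parts of $\cZ\otimes\Lambda$ and $\cT\otimes\Lambda$. Since $\cZ^i/\cT^i$ is one-dimensional, $i\ge h(X)$ holds exactly when
\[
(A^i(X)\cap\cZ^i(X))+\cT^i(X)=\cZ^i(X).
\]
Take annihilators and use Lemma \ref{ZT}(i). The condition becomes
\[
A^{-1-i}(X^\vee)\cap\cZ^{-1-i}(X^\vee)\subset\cT^{-1-i}(X^\vee),
\]
that is, $-1-i<h(X^\vee)$. Hence $h(X^\vee)=-h(X)$.

There is an essential class $x$ of degree $h(X)$ or $h(X)+1$ for which $\lambda$ is a unit of $\Lambda$. For $p=2$ we can take degree $h(X)$. By Lemma \ref{ZT}(ii), the product of $x$ with any essential class for $X'$ is essential. This bounds $h(X\wedge X')$ from above. Applying the same bound to the duals bounds it from below.
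\end{proof}

It follows from Proposition \ref{quasi} that the limit
\[
\hb(X)=\lim_{N\to\infty}h(X^{\wedge N})/N
\]
exists, is additive under smash products, and satisfies $|\hb-h|\le1$. Here $G$ acts diagonally on $X^{\wedge N}$. For $p=2$ we have $\hb=h$. The Thom isomorphism shows that $\hb(S^E)=\dim_\R E$ for every virtual representation $E$.

\begin{prop}\label{hbar}
Let $X$ and $X'$ be admissible.
\begin{itemize}
\item[(i)] $\hb(X)$ lies between the lowest and the highest degree of $\wt H^*(X)$.
\item[(ii)] Suppose a $G$-map $X\to X'$ induces an isomorphism $U^{-1}M(X')\to U^{-1}M(X)$. Then $\delta(X)\le\delta(X')$. If equality holds, then $\hb(X)\le\hb(X')$.
\item[(iii)] Let $P$ be a finite $S^1$-spectrum such that $\wt H^*_{S^1}(P)$ has rank one, with free quotient generated in degree $d$. Let $X=P^{\wedge p}$, where $\Z_p$ permutes the factors. Then $\delta(X)=d$ and $\hb(X)\le pd$.
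\end{itemize}
\end{prop}

\begin{proof}
In each case it suffices to prove the statement for $h$, since we can then apply it to smash powers.

(i) The group $\wt H^*_{\Z_p}(X)$ vanishes below the lowest degree of $\wt H^*(X)$. The upper bound follows by duality.

(ii) Modulo torsion, the generator of $M(X')$ maps to a nonzero multiple of $U^k$ times the generator of $M(X)$, where $2k=\delta(X')-\delta(X)\ge0$. If $k=0$, the map induces an isomorphism on $\cZ/\cT$. So essential classes pull back to essential classes.

(iii) After suspending, we may assume that $P$ is a space. Then $\Phi X$ is the diagonal copy of $P$. Take $z\in\cZ(X)\setminus\cT(X)$ of degree $d$. Its Steenrod power in $\wt H^{pd}_{\Z_p}(X)$ restricts on the diagonal to $\sum_{j\ge0}\theta_j(z)\otimes\lambda_j$. Here $\theta_j$ is a Steenrod operation of degree $j$, $\theta_0$ is the identity and $\lambda_0\ne0$ \cite[Chapter VII]{SE}. For $j>0$, the class $\theta_j(z)$ lies in $\cZ(X)$ in a degree other than $d$, hence in $\cT(X)$. So the Steenrod power is essential.
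\end{proof}

\section{Seiberg--Witten theory on branched covering spaces}

In this section we recall the equivariant theory and compute the indices that enter its cobordism maps.

\subsection{Review of equivariant Floer spectra}
An \emph{equivariant spin$^c$ structure} on a $\Z_p$-manifold is a spin$^c$ structure together with a lift of the action. Let $\wt Y$ be a disjoint union of rational homology $3$-spheres with an orientation-preserving $\Z_p$-action, an equivariant spin$^c$ structure and an invariant metric. We write $SWF(\wt Y)$ for the metric-dependent Floer spectrum of \cite{Man,BH}. Its correction term $\fn(\wt Y)$ is defined by requiring that the Dirac operator of a spin$^c$ filling have complex index $(c_1^2-\sigma)/8+\fn(\wt Y)$. We use the following facts.

\begin{itemize}
\item[(F1)] $SWF(\wt Y)$ is a finite $G$-spectrum on which $S^1$ acts semifreely, with $S^1$-fixed part $S^0$. For a disjoint union it is the smash product of the spectra of the components \cite{Man,BH}.
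\item[(F2)] A connected equivariant spin$^c$ cobordism $\wt W:\wt Y_0\to\wt Y_1$ with $b_1(\wt W)=0$ induces a $G$-map
\[
\Psi:S^{I}\wedge SWF(\wt Y_0)\to S^{H^+(\wt W)}\wedge SWF(\wt Y_1).
\]
Either end may be empty. Here $I$ is the equivariant Atiyah--Patodi--Singer index of the Dirac operator. It is a virtual sum of the $\C_k$ and is additive under gluing. The $S^1$-fixed part of $\Psi$ is induced by a linear injection with cokernel $H^+(\wt W)$ \cite{Man,Kh,BH}.
\item[(F3)] For a rational homology sphere $Y$, the $S^1$-Borel homology and the ordinary homology of $SWF(Y)$ are $HF^+(Y)$ and $\widehat{HF}(Y)$, after lowering degrees by $2\fn(Y)$. This combines \cite{LM} with the graded isomorphism between monopole and Heegaard Floer homology; see the references in \cite{LM}.
\item[(F4)] If $\wt Y\to Y$ is an unbranched $\Z_p$-cover with the pulled-back metric and spin$^c$ structure, then $\Phi SWF(\wt Y)=SWF(Y)$ \cite{LM2}.
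\end{itemize}

\begin{rem}
In \cite{BH} the group preserves each boundary component. We also allow $p$ outgoing components to be permuted freely. This requires no change to the construction. The double Coulomb slice of \cite{Kh} is preserved by every isometry, and we use the same spectral cut-offs on the $p$ components. The Conley index of the product flow is then the $p$-th smash power with the permutation action, and its fixed set is the diagonal.
\end{rem}

By (F1) and localization, $SWF(\wt Y)$ is admissible. If $H^+(\wt W)^{\Z_p}=0$, then $\Phi\Psi$ is an equivalence on $S^1$-fixed parts, so Proposition \ref{hbar}(ii) applies to $\Psi$. We put
\[
\hb(\wt Y)=\hb(SWF(\wt Y))-2\fn(\wt Y).
\]
Heegaard Floer groups and correction terms $d(Y,\s)$ are taken over $\F$.

We will also use localization for $G$. Let $X=S^J\wedge SWF(\wt Y)$, where $J$ is a virtual sum of the $\C_k$, and put $L=L_0\cdots L_{p-1}$. Away from the $S^1$-fixed part, each isotropy group is contained in the kernel of some $\C_k$. Hence the restriction to the $S^1$-fixed part,
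\begin{equation}\label{iota}
\iota^*:\wt H^*_G(X)\to H^*(BG)[L^{-1}],
\end{equation}
becomes an isomorphism after inverting $L$.

\subsection{Lifts of spin$^c$ structures}
Let $\pi:\wt W\to W$ be a $\Z_p$-cover of a $4$-manifold, branched along an oriented surface $S$, such that positive meridians have monodromy $1$. Let $\s$ be a spin$^c$ structure on $W$, with $c=c_1(\s)$. We lift $\s$ as in \cite[Section 2]{Ba22}.

A tubular neighborhood $N$ of $S$ is almost complex, and $\s|_N$ is its canonical structure twisted by a line bundle $\mathcal L$. On $\pi^{-1}(N)$ we take the canonical structure twisted by $\pi^*\mathcal L$. Away from $\pi^{-1}(S)$ we take $\pi^*\s$. These glue to an equivariant spin$^c$ structure $\wt\s$ whose first Chern class is, rationally,
\begin{equation}\label{c1}
\wt c=\pi^*\Bigl(c-\frac{p-1}{p}PD[S]\Bigr).
\end{equation}
The product $\R\times(S^3,K)$ thus determines an equivariant spin$^c$ structure on $\Sigma_p(K)$, which we always use.

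\begin{lem}\label{closed}
Suppose $W$ and $S$ are closed, and let $I$ be the equivariant index of $\wt\s$. If $\gamma\ne0$ in $\Z_p$ rotates the normal bundle of $\pi^{-1}(S)$ by $\zeta$, then
\[
\operatorname{tr}(\gamma\,|\,I)=\frac{c\cdot S-S^2}{2(1-\zeta^{-1})}-\frac{\zeta^{-1}}{(1-\zeta^{-1})^2}\,\frac{S^2}{p}.
\]
Moreover, $\dim I^{\Z_p}=(c^2-\sigma(W))/8$.
\end{lem}

\begin{proof}
The Atiyah--Singer fixed point formula gives the trace as
\[
\int_S\frac{\operatorname{ch}(\mathcal L)\operatorname{Td}(S)}{1-\zeta^{-1}e^{-u}},
\]
where $u$ is the Euler class of the normal bundle upstairs. We have $\int_Su=S^2/p$ and $c\cdot S=\chi(S)+S^2+2\deg\mathcal L$, which gives the first formula. The sum of these traces over $\gamma\ne0$ is
\[
\frac{p-1}{4}(c\cdot S-S^2)+\frac{p^2-1}{12p}S^2.
\]
The trace of the identity is $(\wt c^{\,2}-\sigma(\wt W))/8$, where $\sigma(\wt W)=p\sigma(W)-\frac{p^2-1}{3p}S^2$ by the $G$-signature theorem. Using \eqref{c1}, the sum of all the traces is $p(c^2-\sigma(W))/8$.
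\end{proof}

For a knot $K$, choose a connected oriented surface $F\subset D^4$ bounded by $K$. Let $I(K)$ be the index of its branched cover, regarded as a cobordism from $\emptyset$ to $\Sigma_p(K)$. Lemma \ref{closed}, applied to the double of $(D^4,F)$, shows that the reversed cobordism has index $-I(K)$. So (F2) gives maps
\begin{equation}\label{twomaps}
S^0\to S^{H^+}\wedge X(K),\qquad X(K)\to S^{H^-},
\end{equation}
where $X(K)=S^{-I(K)}\wedge SWF(\Sigma_p(K))$. The representations $H^\pm$ have no invariant vectors. Proposition \ref{hbar}(ii) therefore yields
\begin{equation}\label{deltaK}
\delta(X(K))=0.
\end{equation}

\subsection{Branched cobordisms}
\begin{defn}
A \emph{branched cobordism} is a pair $(W,S)$ satisfying the following conditions.
\begin{itemize}
\item $W$ is a compact connected oriented $4$-manifold with $H_1(W;\Z)=0$ and $b^+(W)=0$.
\item $\partial W$ consists of incoming $3$-spheres containing knots $K_i$, outgoing $3$-spheres containing knots $K_i'$, and outgoing rational homology spheres $Y_j$. Each of the $3$-spheres contains one knot, and there is at least one knot.
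\item $S$ is a connected oriented cobordism in $W$ from the $K_i$ to the $K_i'$. Its class in $H_2(W;\Z)$, obtained by capping with Seifert surfaces, pairs with $H_2(W;\Z)$ into $p\Z$.
\item In the resulting $p$-fold branched cover $\wt W$, the preimage $\wt Y_j$ of each $Y_j$ is a union of rational homology spheres.
\end{itemize}
A spin$^c$ structure $\s$ on $W$ is \emph{sharp} if $c^2+b_2(W)=4\sum_jd(Y_j,\s)$.
\end{defn}

For an unbranched $\Z_p$-cover $\wt Y\to Y$, define the signature defect by
\[
\df(Y)=\sigma(\wt Z)-p\sigma(Z)+\frac{p^2-1}{3p}\Sigma^2.
\]
Here $\wt Z\to Z$ is any extension of the cover over a filling, branched along a closed oriented surface $\Sigma$. By the $G$-signature theorem, $\df(Y)$ is independent of this choice. It is zero for the trivial cover.

\begin{lem}\label{topology}
Let $(W,S)$ be a branched cobordism, and let $\nu$ be the number of $j$ for which $\wt Y_j$ is connected. Then $b_1(\wt W)=0$, and
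\begin{align*}
b_2(\wt W)&=pb_2(W)+(p-1)(2g(S)-\nu),\\
\sigma(\wt W)&=-pb_2(W)-\frac{p^2-1}{3p}S^2+\sum\sgp(K_i')-\sum\sgp(K_i)+\sum\df(Y_j).
\end{align*}
If $\s$ is sharp, then the source and target of the map $\Psi$ for $(\wt W,\wt\s)$ have the same $\delta$.
\end{lem}

\begin{proof}
The group $\Gamma=\pi_1(W\setminus S)$ has cyclic abelianization, generated by a meridian $\mu$. Let $\Gamma'$ be the index $p$ subgroup defining the cover, and let $\Gamma''$ be the kernel of the surjection $\Gamma'\to H_1(\wt W;\F)$. Then $\Gamma/\Gamma''$ is a finite $p$-group with cyclic abelianization, so it is generated by $\mu$. Since $\mu^p\in\Gamma''$, we get $\Gamma'=\Gamma''$. Hence $b_1(\wt W)=0$.

The formula for $b_2$ follows from $\chi(\wt W)=p\chi(W)-(p-1)\chi(S)$ and $b_3(\wt W)=b_0(\partial\wt W)-1$. The formula for $\sigma$ follows from Novikov additivity, because a branched cover of $D^4$ bounded by $\Sigma_p(K)$ has signature $\sgp(K)$.

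To compute the invariant part of the index $I$ of $\wt W$, cap off the knots by surfaces in $4$-balls. The group $\Omega_3^{{\rm Spin}^c}(B\Z_p)$ is finite, so a number of copies of the remaining boundary can be capped off by an unbranched cover. On an unbranched cover the invariant index is the index of the base. Lemma \ref{closed} and additivity now give
\[
\dim I^{\Z_p}=\frac{c^2+b_2(W)}8+\sum\dim I(K_i')^{\Z_p}-\sum\dim I(K_i)^{\Z_p}+\sum\fn(Y_j).
\]
By \eqref{deltaK}, we have $\delta(SWF(\Sigma_p(K)))=2\dim I(K)^{\Z_p}$. By (F3) and (F4), we have $\delta(SWF(\wt Y_j))=d(Y_j,\s)+2\fn(Y_j)$. Finally $H^+(\wt W)^{\Z_p}=H^+(W)=0$. The last assertion follows.
\end{proof}

\section{The concordance invariants $\qp(K)$}

\subsection{Construction and the cobordism inequality}
We define
\[
\qp(K)=-\frac1{p-1}\Bigl(\hb(\Sigma_p(K))+\frac34\sgp(K)\Bigr).
\]
For the moment this may depend on an invariant metric. The next theorem holds for every choice of metrics.

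For an end $Y$ of a branched cobordism with spin$^c$ structure $\s$, put $e(Y)=0$ if the cover $\wt Y\to Y$ is trivial. Otherwise, let $\overline m(\wt Y)$ be the highest grading of $\widehat{HF}(\wt Y,\pi^*\s)$, and put
\begin{equation}\label{e}
e(Y)=\frac1{p-1}\Bigl(\overline m(\wt Y)-p\,d(Y,\s)+\frac34\df(Y)\Bigr)-\frac12.
\end{equation}

\begin{thm}\label{inequality}
For a branched cobordism $(W,S)$ with a sharp spin$^c$ structure,
\[
\sum\qp(K_i')\le\sum\qp(K_i)+g(S)+\frac12(c\cdot S-S^2)+\sum e(Y_j).
\]
\end{thm}

\begin{proof}
By Lemma \ref{topology} and Proposition \ref{hbar}(ii), the value of $\hb$ on the source of $\Psi$ is at most its value on the target. In terms of the normalized invariants, this says
\begin{equation}\label{raw}
\sum\hb(\Sigma_p(K_i'))+\sum\hb(\wt Y_j)-\sum\hb(\Sigma_p(K_i))\ge\frac{\wt c^{\,2}-\sigma(\wt W)}4-b^+(\wt W).
\end{equation}
Substitute $b^+=(b_2+\sigma)/2$, equation \eqref{c1} and Lemma \ref{topology}. The right-hand side becomes
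\begin{multline*}
\frac p4\bigl(c^2+b_2(W)\bigr)+\frac{p-1}2\bigl(S^2-c\cdot S-2g(S)+\nu\bigr)\\
-\frac34\Bigl(\sum\sgp(K_i')-\sum\sgp(K_i)+\sum\df(Y_j)\Bigr).
\end{multline*}
By sharpness, the first term is $p\sum d(Y_j,\s)$. If $\wt Y_j$ is the trivial cover, then $\hb(\wt Y_j)\le p\,d(Y_j,\s)$ by Proposition \ref{hbar}(iii). Otherwise $\hb(\wt Y_j)\le\overline m(\wt Y_j)$ by Proposition \ref{hbar}(i). Rearranging proves the theorem.
\end{proof}

Apply the theorem to a concordance and to its reverse. This shows that $\qp$ is independent of the metric and is a concordance invariant. The pair-of-pants cobordism between $K\sqcup K'$ and $K\#K'$, used in both directions, shows that $\qp$ is additive. Surfaces in $D^4$ give $\qp\le g_4$.

\subsection{Torus knots}
We next bound $\qp$ from below on a family of torus knots. We show by a dimension count that the equivariant Floer cohomology is generated by relative Bauer--Furuta classes. The count is modeled on the lattice descriptions of Floer spectra in \cite{DSS,KPT}, but does not depend on them. Graded roots were used for a similar purpose in \cite{BH2}.

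\begin{prop}\label{torus}
If $p$ divides $n$, then $\qp(T(n,n+1))\ge\binom n2-1$.
\end{prop}

\begin{proof}
Write $n=pm$ and $T=T(n,n+1)$. Let $W$ be the blow-up of a small ball in $\C^2$ at the origin, with exceptional curve $E$. Let $S$ be the strict transform of $x^n=y^{n+1}$. It is a smooth disk bounded by $T$, and $[S]=-n[E]$. We regard $(W,S)$ as a branched cobordism from $-T$ to $\emptyset$, and put $X=SWF(\Sigma_p(-T))$.

\emph{Step 1: the $S^1$-equivariant cohomology.}
The cover $\wt W$ is a resolution of the singularity $z^p=x^n-y^{n+1}$. In particular $b^+(\wt W)=0$. In the chart $x=x'y$, $z=z'y^m$, it is the surface $z'^p=x'^n-y$. So the preimage of $E$ consists of $p$ smooth rational curves, pairwise tangent to order $m$ at one common point. Each has square $-1-(p-1)m$. Blowing up $m$ times gives a star-shaped graph. It has central weight $-1$, one leg of $m-1$ vertices of weight $-2$, and $p$ legs of one vertex of weight $-(n+1)$.

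By N\'emethi's computation for Seifert manifolds \cite[Sections 8, 9 and 11]{Ne}, the group $HF^+(\Sigma_p(-T),\s_0)$ is the homology of the graded root of the function $w:\Z_{\ge0}\to\Z$ with $w(0)=0$ and
\[
w(i+1)-w(i)=1+i-\Bigl\lceil\frac{i(m-1)}m\Bigr\rceil-p\Bigl\lceil\frac i{n+1}\Bigr\rceil
=1+\Bigl\lfloor\frac{i-n\lceil i/(n+1)\rceil}m\Bigr\rfloor.
\]
That is, its dimension in grading $2k-\frac14(c_1(\wt W)^2+b_2(\wt W))$ is the number of intervals of $\{w\le k\}$, and it vanishes in all other gradings.

For $0\le j\le n-2$, the function $w$ increases on $[jn,jn+j+1]$ and weakly decreases on $[jn+j+1,(j+1)n]$. It increases from $(n-1)n$ on. Write $a_+=\max(a,0)$. Summing the increments, the rise and the fall are
\[
u_j=\sum_{k=0}^{p-1}(j+1-mk)_+,\qquad v_j=\sum_{k=0}^{p-1}(mk-j-1)_+.
\]
Put $w_j=w(jn)$. Up to a shift of degrees, the Poincar\'e series of $\wt H^*_{S^1}(X)$ is therefore
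\[
\frac{P(t)}{1-t^2},\qquad P(t)=\sum_{j=0}^{n-1}t^{2w_j}-\sum_{j=0}^{n-2}t^{2(w_j+u_j)}.
\]
The dimension of $H^i(\Z_p;A)$ is at most that of $A$. So the Serre spectral sequence bounds the Poincar\'e series of $\wt H^*_G(X)$, coefficientwise, by
\begin{equation}\label{series}
\frac{P(t)}{(1-t)(1-t^2)}.
\end{equation}

\emph{Step 2: the Bauer--Furuta classes.}
For $0\le j\le n-1$, let $\mathfrak t_j$ be the spin$^c$ structure on $W$ with $c\cdot E=2j+1$. Let $I_j$ be the index of its lift. The map $X\to S^{-I_j}$ pulls the Thom class back to a class $x_j\in\wt H^*_G(X)$. The structure $\mathfrak t_0$ is sharp, and it lifts to the canonical structure of $\wt W$. Hence the shift of degrees in Step 1 is exactly $\deg x_0$.

We claim that
\begin{equation}\label{difference}
I_j-I_{j+1}=\sum_{k=0}^{p-1}(j+1-mk)\,\C_{-k}.
\end{equation}
Cap off $(W,S)$ and apply Lemma \ref{closed}. The left-hand side has invariant part of dimension $j+1$, and trace $n/(1-\zeta^{-1})$ at each $\gamma\ne0$. The same is true of the right-hand side, which proves the claim.

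Let $f_j=\iota^*x_j$, with $\iota^*$ as in \eqref{iota}. Up to sign, $f_j$ is the Euler class of $-I_j$. By \eqref{difference}, we have $\phi_jf_j=\pm\psi_jf_{j+1}$, where
\[
\phi_j=\prod_{k=0}^{p-1}L_{-k}^{(j+1-mk)_+},\qquad\psi_j=\prod_{k=0}^{p-1}L_{-k}^{(mk-j-1)_+}.
\]
These have degrees $2u_j$ and $2v_j$. Note that $\psi_j$ is coprime to $\phi_0\cdots\phi_j$ in $\F[U,V]$.

Let $N_j$ be the $\F[U,V]$-module generated by $f_0,\dots,f_j$. For $i\le j$, the element $\phi_0\cdots\phi_jf_i$ is a multiple of $\psi_jf_{j+1}$. By coprimality, a multiple $af_{j+1}$ lies in $N_j$ exactly when $\psi_j$ divides $a$. Thus $N_{j+1}/N_j\cong\F[U,V]/(\psi_j)$, generated by $f_{j+1}$. It follows that $N_{n-1}$ has Poincar\'e series $P(t)/(1-t^2)^2$, with the shift $\deg x_0$.

The submodule $N_{n-1}\oplus RN_{n-1}$ of the image of $\iota^*$ therefore attains the bound \eqref{series}. So $\iota^*$ is injective, and the $x_j$ generate $\wt H^*_G(X)$ over $H^*(BG)$. In particular, multiplication by $U$ is injective. By the Gysin sequence, the images $\bar x_j$ of the $x_j$ generate $\wt H^*_{\Z_p}(X)$ over $H^*(B\Z_p)$.

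\emph{Step 3: the height.}
By naturality, $\rho(\bar x_j)=z_j\otimes\lambda_j$, where $z_j$ is pulled back along the $S^1$-map $\Phi X\to\Phi S^{-I_j}$. Hence $z_j\in\cZ(X)$. By Lemma \ref{topology} and \eqref{difference}, its degree is $\delta(X)+j(j+1)$. So $z_j\in\cT(X)$ for all $j\ge1$, and no class of degree less than $\deg x_0$ is essential. Therefore
\[
\hb(X)\ge h(X)-1\ge\deg x_0-1.
\]
For $(W,S,\mathfrak t_0)$, the inequality \eqref{raw} is $\hb(X)\le\deg x_0$. After division by $p-1$, it reads $0\le\qp(-T)+\binom n2$. We have just shown that it is within $1/(p-1)$ of an equality, which proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We first compute $\qp(T(a,b))$, using the braid argument of \cite{Ru,Li04}. Put $g=\frac12(a-1)(b-1)$. The sum of $N$ copies of $T(a,b)$ is the closure of a positive braid whose Bennequin surface has genus $Ng$. Take a large multiple $n$ of $p$, and stabilize this braid positively to $n$ strands. It is then a subword of $(\sigma_1\cdots\sigma_{n-1})^{n+1}$. Inserting the missing letters gives a cobordism of genus $\binom n2-Ng$ to $T(n,n+1)$. By Proposition \ref{torus} and Theorem \ref{inequality},
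\[
\binom n2-1\le N\qp(T(a,b))+\binom n2-Ng.
\]
Letting $N\to\infty$ gives $\qp(T(a,b))\ge g$. Thus $\qp$ is a slice-torus invariant.

(i) Let $p=2$ and $X=SWF(\Sigma_2(-K))$. By the rank one theorem \cite[Theorem 1.16]{IT24} and localization, $\wt H^*(\Phi X)$ is one-dimensional. So the essential classes are exactly the homogeneous non-torsion classes. The formula
\[
q^{(2)}(K)=-q^{(2)}(-K)=\hb(\Sigma_2(-K))-\tfrac34\sigma^{(2)}(K)
\]
is then the definition of $q_M(K)$. That definition does not depend on the lift of the involution \cite[Remark 3.1]{IT24}.

(ii) A diagonal basis exists by Donaldson's theorem. Every characteristic vector with coordinates $\pm1$ is sharp. Choose the signs so that $c\cdot S=-\sum|x_i|$, and apply Theorem \ref{inequality}.

(iii) Apply Proposition \ref{hbar}(i) to $\Sigma_p(-K)$.

(iv) In this case $\wt H^*(X(K))$ is one-dimensional. So $\wt H^*_G(X(K))$ is free on one generator $x$, and $\hb(X(K))=\deg x$ by Proposition \ref{hbar}(i). We work modulo nilpotent elements, so that $H^*(BG)$ is a polynomial ring. By \eqref{iota}, the class $\iota^*x$ is a unit multiple of some $\prod L_k^{a_k}$.

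The first map in \eqref{twomaps} shows that the product of $\iota^*x$ with the Euler class of $H^+$ is a polynomial. The second shows that the Euler class of $H^-$ is a polynomial multiple of $\iota^*x$. These Euler classes are nonzero and prime to every $L_k$. Hence all $a_k$ vanish, and $\deg x=0$. Since $\dim I(K)=\fn(\Sigma_p(K))-\frac18\sgp(K)$, we obtain $\hb(\Sigma_p(K))=-\frac14\sgp(K)$. This is the assertion. \qed

\section{Proof of linear independence}

In this section we prove Theorems \ref{cables}, \ref{independence} and \ref{application}. Let $J$ be the left-handed trefoil. The Whitehead double $D$ lies in a tubular neighborhood of $J$ and has Seifert matrix $\left(\begin{smallmatrix}-1&1\\0&-2\end{smallmatrix}\right)$.

We use the surgery formulas of \cite{OSint,OSrat}. They hold over $\Z$, so their consequences for correction terms \cite{NW} hold over every field.

We also use the following standard splitting construction; compare \cite{KP}. Let $N$ be a solid torus in $S^3$. Attach a $2$-handle along an essential curve on $\partial N$ with the surface framing. This compresses $\partial N$ to a sphere, and we attach a $3$-handle along that sphere. The outgoing boundary is the disjoint union of the Dehn fillings of $N$ and of its exterior along the curve.

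In particular, take $N$ to be a neighborhood of $D$ containing $D_n$, and take the curve of integer slope $r$. We obtain a cobordism with intersection form $(r)$,
\begin{equation}\label{split}
(S^3,D_n)\longrightarrow S^3_r(D)\sqcup\bigl(S^3,T(n,n+1-rn)\bigr).
\end{equation}
The two knots are joined by a product annulus, whose class is $n$ times a generator.

\subsection{Primes dividing $n$}
\begin{lem}\label{V0}
Over every field, $d(S^3_1(D))=0$.
\end{lem}

\begin{proof}
We use Hedden's formula \cite[Theorem 1.2]{He}, which holds over $\Z$. The twisting parameter is $-2=2\tau(J)$, and $\widehat{HFK}(J)$ is supported in nonnegative gradings. The formula then shows that $\widehat{HFK}(D,1)$ is supported in positive Maslov gradings. (It is $\Z^2$ in grading $2$.) Hence $\widehat{HFK}_0(D,1)=0$ over every field.

In a reduced model of $CFK^\infty(D)$, represent the generator of homology in grading $0$ by a cycle in $\{i\le0\}$. Since $D$ has genus one, a basis element of grading $0$ with $i\le0<j$ would come from $\widehat{HFK}_0(D,1)$. So the cycle lies in $\{i\le0,\ j\le0\}$. Therefore $V_0(D)=0$, and $d(S^3_1(D))=-2V_0(D)=0$.
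\end{proof}

\begin{prop}\label{divisible}
We have $\tau(D_n)=\binom n2$. If $p\mid n$, then $\qp(D_n)=\binom n2$.
\end{prop}

\begin{proof}
Changing a positive crossing of the clasp unknots $D$. So there is a null-homologous annulus from $D$ to the unknot in $([0,1]\times S^3)\#\overline{\C P}{}^2$. Cabling it gives a null-homologous annulus from $D_n$ to $T(n,n+1)$. Theorem \ref{inequality} yields $\qp(D_n)\ge\binom n2$.

Now reverse the orientation of \eqref{split} with $r=1$. We get a negative definite cobordism from the unknot $T(n,1)$ to $(S^3,D_n)\sqcup-S^3_1(D)$, with $S^2=-n^2$. If $p\mid n$, it is a branched cobordism, and the cover of $-S^3_1(D)$ is trivial. The spin$^c$ structure with $c^2=-1$ and $c\cdot S=-n$ is sharp by Lemma \ref{V0}. Theorem \ref{inequality} yields $\qp(D_n)\le\binom n2$.

The crossing change also shows that $V_0(-D)=0$. Together with $V_0(D)=0$, this gives $\nu^+(\pm D)=0$, so Hom's invariant $\varepsilon(D)$ vanishes. Hence $\tau(D_n)=\tau(T(n,n+1))$ by \cite{Hom}.
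\end{proof}

\subsection{A family of open books}
Let $F$ be the fiber surface of the right-handed trefoil. Let $a,b\subset F$ be the cores of its two Hopf bands, so that the monodromy is the product of Dehn twists $t_at_b$. Put $\Delta=t_at_b^2$. Then $\Delta^4$ is the boundary twist, and $\Delta^2$ acts as $-1$ on $H_1(F)$.

For odd $N$, let $Y_N$ be the open book with monodromy $\Delta^N$. Let $B_N$ be its binding and $E_N$ the exterior of $B_N$. Then $Y_{N+4}$ is $(-1)$-surgery on $B_N$, and $Y_{-1}=-Y_1$. We have $H^2(Y_N;\Z)\cong H^2(E_N;\Z)\cong\Z_2$. Let $\fv$ be the spin$^c$ structure on $E_N$ defined by the tangent planes of the pages, and let $\fu$ be the other one. We use the same letters for their extensions to $Y_N$. Thus $\fv$ is the spin$^c$ structure of the supported contact structure.

The manifold $Y_1\cong\R P^3$ is $(-2)$-surgery on a push-off $b^+$ of $b$. We choose the push-off which is a meridian of the band with core $b$. The trace $Z_0$ of this surgery is a Stein filling with $c_1=0$. Therefore
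\[
d(Y_1,\fv)=\tfrac14,\qquad d(Y_1,\fu)=-\tfrac14.
\]
The following phenomenon was observed by Baldwin \cite{Bal}.

\begin{lem}\label{openbook}
Let $N\ge-1$ be odd, with $N\equiv\epsilon\pmod4$ and $\epsilon=\pm1$. Then $\widehat{HF}(Y_N,\fu)$ is one-dimensional and lies in grading $-\epsilon/4$. For $r\ge1$, extend $\fu$ over the trace of $(-r)$-surgery on $B_N$ so that $c_1$ evaluates to $\pm r$ on the capped page. Then the correction term of the surgered manifold is $-\epsilon/4+(1-r)/4$.
\end{lem}

\begin{proof}
The first assertion holds for $N=\pm1$. Suppose it holds for $N$. Since $B_N$ is fibered of genus one, its knot Floer homology in Alexander gradings $\pm1$ has rank one and lies in $\fv$ \cite{OScon}. So its knot Floer homology in $\fu$ is supported in Alexander grading $0$, and equals $\widehat{HF}(Y_N,\fu)$. The knot complex in $\fu$ is thus that of the unknot, shifted by $-\epsilon/4$. The integer surgery formula gives the second assertion. For $r=1$ it also gives the first assertion for $N+4$.
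\end{proof}

\begin{lem}\label{eM}
Let $p$ be odd, with $p\equiv\epsilon\pmod4$ and $\epsilon=\pm1$. Let $M$ be $(-p)$-surgery on $B_1$, with the spin$^c$ structure of Lemma \ref{openbook}. The connected $\Z_p$-cover of $M$ is $Y_{p+4}$, and
\[
d(M)=-\frac p4,\qquad e(M)=-\frac{p-\epsilon}{2(p-1)}\le-\frac12.
\]
\end{lem}

\begin{proof}
The value of $d(M)$ is given by Lemma \ref{openbook}. The cover of $M$ is $(-1)$-surgery on $B_p$, which is $Y_{p+4}$. The covering $E_p\to E_1$ pulls $\fv$ back to $\fv$. It is injective on $H^2\cong\Z_2$ because $p$ is odd, so it pulls $\fu$ back to $\fu$. Hence $\overline m(\wt M)=-\epsilon/4$.

To compute $\df(M)$, let $Z$ be $Z_0$ with a $(-p)$-framed $2$-handle attached along $B_1$. Let $\Sigma$ be the union of a pushed-in page and the core of this handle. Then $\sigma(Z)=-2$ and $\Sigma^2=-p$. The branched cover $\wt Z$ is obtained from the branched cover $\wt Z_0$ of $Z_0$ by attaching a $(-1)$-framed handle along $B_p$.

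The rational Seifert matrix of the page in $Y_1$ is $A=\left(\begin{smallmatrix}-1&1\\0&-1/2\end{smallmatrix}\right)$. For $\omega\ne1$ on the unit circle, the form $(1-\omega)A+(1-\bar\omega)A^T$ has signature $-2$ if $\operatorname{Re}\omega<0$, and signature $0$ if $\operatorname{Re}\omega>0$. Exactly $(p-\epsilon)/2$ of the $p$-th roots of unity have negative real part. The Seifert form formula for branched covers (see \cite{CK} for rational homology spheres) gives
\[
\sigma(\wt Z_0)=p\sigma(Z_0)-(p-\epsilon)=-2p+\epsilon.
\]
For example, when $p=3$ this is the signature $-7$ of the $E_7$ Milnor fiber. Therefore
\[
\df(M)=(-2p+\epsilon-1)+2p-\frac{p^2-1}3=\epsilon-\frac{p^2+2}3.
\]
Substituting in \eqref{e}, we find
\[
(p-1)e(M)=-\frac\epsilon4+\frac{p^2}4+\frac{3\epsilon}4-\frac{p^2+2}4-\frac{p-1}2=\frac{\epsilon-p}2.\qedhere
\]
\end{proof}

\subsection{Primes not dividing $n$}
\begin{prop}\label{coprime}
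If $p$ is odd and $p\nmid n$, then $\qp(D_n)\ge\binom n2+\frac12$.
\end{prop}

\begin{proof}
We first relate $D$ to $B_1$. Let $N$ be the solid torus containing the Whitehead pattern, let $\mu$ be its meridian, and let $\lambda'$ be the longitude given by the framing of the doubled band. For the right-handed trefoil, $N$ is the exterior of $b^+$, and the meridian and longitude of $b^+$ are $\lambda'+\mu$ and $\mu$. So $(-2)$-surgery on $b^+$ is the filling of $N$ along $2\lambda'+\mu$. This filling turns the pattern into $B_1\subset Y_1$.

For the knot $D$ we have $\lambda'=\lambda_J-2\mu$, so the same slope is $2\lambda_J-3\mu$. The splitting construction along this curve attaches a $2$-handle with framing $-6$, and gives a cobordism
\[
(S^3,D)\longrightarrow Y'\sqcup(Y_1,B_1),\qquad Y'=S^3_{-3/2}(J).
\]
The attaching curve has linking number zero with $D$. Give this cobordism its spin structure.

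Since $J$ has genus one, the rational surgery formula shows that $Y'$ has the same spin correction term as $S^3_{-3/2}(\text{unknot})$, namely $\frac12$. The sum of the correction terms of $Y'$ and $Y_1$ is congruent to $(c^2-\sigma)/4=\frac14$ modulo $2$. Hence the spin structure restricts to $\fu$ on $Y_1$.

Next perform the splitting construction \eqref{split} with $r=-p$, now along $B_1\subset Y_1$. Altogether we obtain a simply connected cobordism
\[
(W,S):(S^3,D_n)\longrightarrow Y'\sqcup M\sqcup\bigl(S^3,T(n,n+1+pn)\bigr)
\]
with intersection form $(-6)\oplus(-p)$. The surface $S$ is an annulus, and its class is $n$ times the second generator.

This is a branched cobordism. Indeed, $H_1(Y';\Z)$ is generated by the meridian of $J$, which has linking number $0$ with $D_n$, so the cover of $Y'$ is trivial. The meridian of $D$ has linking number $n$ with $D_n$, so the cover of $M$ is connected. It is a rational homology sphere by Lemma \ref{eM}.

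Choose $c$ to vanish on the first generator and to evaluate to $\pm p$ on the second, with the sign for which $c\cdot S=-np$. Then
\[
\frac{c^2+b_2(W)}4=\frac{2-p}4=d(Y')+d(M),
\]
so this spin$^c$ structure is sharp. Since $S^2=-n^2p$, Theorem \ref{inequality} gives
\[
(p+1)\binom n2=\qp\bigl(T(n,n+1+pn)\bigr)\le\qp(D_n)+p\binom n2+e(M).
\]
Lemma \ref{eM} completes the proof.
\end{proof}

Theorem \ref{cables} is the combination of Propositions \ref{divisible} and \ref{coprime}.

\subsection{Proofs of Theorems \ref{independence} and \ref{application}}
\begin{proof}[Proof of Theorem \ref{independence}]
Let $A$ be a finite set of primes. Suppose that
\[
f=a_0\tau+\sum_{\ell\in A}a_\ell q^{(\ell)}
\]
vanishes on all topologically slice knots.

Every slice-torus invariant equals the genus on strongly quasipositive knots \cite{Li04}. The untwisted positive Whitehead double of $T(2,3)$ is topologically slice and strongly quasipositive \cite{Ru}. Evaluating $f$ on it gives $a_0+\sum a_\ell=0$. So $f$ vanishes on all strongly quasipositive knots. By a theorem of Borodzik and Feller \cite{BF}, every knot is topologically concordant to a strongly quasipositive one. Therefore $f$ vanishes on all knots.

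Let $p\in A$ be odd, and let $n$ be the product of the other elements of $A$. By Theorem \ref{cables},
\[
0=f(D_n)=a_p\Bigl(\qp(D_n)-\binom n2\Bigr),
\]
and the second factor is positive. Hence $a_p=0$ for every odd $p$, and $f$ is a multiple of $q_M-\tau$. Since $q_M(9_{42})\ne\tau(9_{42})$ by \cite{ISST}, all the coefficients vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{application}]
The first assertion is immediate from Theorem \ref{independence}. The homomorphisms $\qp-\tau$ are linearly independent and vanish on $\mathcal C_{\rm sq}$, which gives the second.
\end{proof}

\section{Conjectures}\label{sec:conj}

Our construction avoids a rank one theorem, but we expect one to hold.

\begin{conj}
For every odd prime $p$ and every knot $K$, the group $\wt H^*(\Phi SWF(\Sigma_p(K));\F_p)$ is one-dimensional.
\end{conj}

Under this conjecture, the essential classes are exactly the homogeneous non-torsion classes. The quantity $q_M^{(p)}$ of \cite{IT24}, defined with our lift of the action, would then differ from $\qp$ by at most $1/(p-1)$. Hence $\qp$ would be its homogenization under connected sum.

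\begin{ques}
For odd $p$, does $\qp$ take values in a discrete subgroup of $\R$? What is the exact value of $\qp(D)$ for $p\ge5$?
\end{ques}

For the second question, Proposition \ref{coprime} and the genus bound give $\frac12\le\qp(D)\le1$.

\begin{ques}
Is there an analogous slice-torus invariant for each branched cover of prime power degree?
\end{ques}

\end{document}
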